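\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4,hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\KVol}{KVol}
\DeclareMathOperator{\sgn}{sgn}

\title[KVol on all Bouw-M\"oller surfaces]{Algebraic interaction strength for all Bouw-M\"oller surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the algebraic interaction strength KVol of the Bouw-M\"oller surface $S_{m,n}$ for every pair $(m,n)$. For non-coprime parameters, Boulanger computed it when $m,n\geq 8$ and $n$ does not divide $m$, and he conjectured its value when $n\geq3$ divides $m$. We remove the restriction on the size of $m$ and $n$, prove the conjecture in full, and settle the case $n=2$. We also show that the conjecture fails for geometric intersection when $n=3$. The proofs average over ways of pushing a geodesic onto the sides and diagonals of the polygons.
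\end{abstract}

\maketitle

\section{Introduction}
How many times can two closed curves of given lengths intersect on a translation surface $X$? One answer is given by
\[ K(X):=\sup_{\gamma,\delta}\frac{\Int(\gamma,\delta)}{l(\gamma)l(\delta)},\qquad \KVol(X):=\Vol(X)\,K(X), \]
where $\gamma,\delta$ range over closed curves, $l$ is the length and $\Int$ is the algebraic intersection number. The scale-invariant quantity $\KVol(X)$ is called the \emph{algebraic interaction strength} of $X$.

We study it on the Bouw-M\"oller surfaces $S_{m,n}$, where $m,n\geq2$ and $(m,n)\neq(2,2)$. In Hooper's presentation \cite{Hooper} of these surfaces of \cite{BM10}, $S_{m,n}$ is a chain of $m$ semi-regular polygons whose shortest sides have length $l_0=\sin(\pi/m)$. The vertices fall into $d:=\gcd(m,n)$ classes. The following was known.

\begin{Theo}[{\cite[Corollary 1.1]{BP24}, \cite[Theorem 1.0.4]{Bou25}}]\label{theo:known}
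If $d=1$ and $mn>6$, then $K(S_{m,n})=1/l_0^2$. If $d>1$ and $m,n\geq8$, then $K(S_{m,n})\leq 1/(2l_0^2)$, with equality when $d<n$.
\end{Theo}

Boulanger also indicates how to adapt his proof to $m=2$, $n\geq8$. For $d=n\geq3$ and $(m,n)\neq(3,3)$, he conjectures that $K(S_{m,n})=1/(4l_0^2)$, attained by two curves made of two shortest sides each \cite[Conjecture 1.0.5]{Bou25}. Our main result proves this conjecture and covers all the other missing cases.

\begin{Theo}\label{theo:main}
Let $m,n\geq2$ with $d=\gcd(m,n)>1$ and $(m,n)\neq(2,2),(3,3)$. Then $K(S_{m,n})=c_{m,n}/l_0^2$, where
\[
c_{m,n}=\begin{cases}
1/2 & \text{if } d<n,\\
1/4 & \text{if } d=n\geq3,\\
1/(4\cos(\pi/m)) & \text{if } d=n=2.
\end{cases}
\]
In the first two cases the supremum is attained by two curves, each made of two sides of length $l_0$, which intersect twice if $d<n$ and once if $d=n$. In the last case it is attained by one such curve and a closed side.
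\end{Theo}

Put $c_{m,n}=1$ when $d=1$. Together with Theorem \ref{theo:known} and the area formula \eqref{eq:area}, this gives the complete list.

\begin{Cor}
The surfaces $S_{2,3}$, $S_{3,2}$ and $S_{3,3}$ are flat tori and have $\KVol=1$. For every other Bouw-M\"oller surface,
\[ \KVol(S_{m,n})=c_{m,n}\,\frac{mn\,\bigl(\cos\frac{\pi}{m}+\cos\frac{\pi}{n}\bigr)}{4\sin\frac{\pi}{n}\,\sin^2\frac{\pi}{m}}. \]
\end{Cor}

As in \cite{BLM,Bou23,BP24,Bou25}, we cut geodesics where they cross the sides of the polygons. We then slide each cutting point to an end of its side, according to a threshold over which we average. This replaces a geodesic by a family of chains of sides and diagonals. Each side and diagonal receives a weight in $\RR^2$, in such a way that intersections are bounded by scalar products of weights, and the average weight of a segment has norm at most its length. The Cauchy--Schwarz inequality then gives the upper bound. When $n$ divides $m$ we also keep track of signs, by extending $\Int$ to relative homology.

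The argument for $d<n$ uses very little about the gluings. Write $i(\gamma,\delta)\geq|\Int(\gamma,\delta)|$ for the geometric intersection number.

\begin{Theo}\label{theo:half}
Let $X$ be a translation surface glued from finitely many polygons, each of which is either
\begin{itemize}
\item[(a)] a regular $N$-gon of side $1$, with $N=4$ or $N\geq6$, or
\item[(b)] an equiangular $2n$-gon, $n\geq4$, whose sides have alternately lengths $a\leq b$, where $b\geq\sqrt2$ and either $a=1$ or $a\geq\sqrt2$.
\end{itemize}
Assume that no side of length $1$ is a closed curve in $X$. Then all closed curves satisfy $i(\gamma,\delta)\leq\frac12\,l(\gamma)l(\delta)$.
\end{Theo}

Sides of the same polygon may be glued together here. For instance, when $m$ and $n$ are even, $S_{m,n}$ is a double cover of a surface $S^e_{m,n}$ made of its first $m/2$ polygons, the last of which has its free sides glued in opposite pairs \cite{Hooper}.

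\begin{Cor}\label{cor:quotient}
Let $m,n$ be even and let $d'=\gcd\bigl(\frac{m+n}2,n\bigr)$. If $2\leq d'\leq n/4$, then $K(S^e_{m,n})=1/(2l_0^2)$.
\end{Cor}

The case $m=2$ is the value found in \cite[Theorem 1.0.2]{Bou25} for the regular $n$-gon with $n\geq10$ and $n\equiv2 \pmod 4$.

\subsection{History and related ideas.}
Massart introduced KVol as a comparison constant between the stable norm and the $L^2$ norm on homology. It is at least $1$, with equality for flat tori \cite{MM}. On translation surfaces it was first computed for some square-tiled examples \cite{CKM}, then for regular polygons \cite{BLM,Bou23} and for Bouw-M\"oller surfaces with one singularity \cite{BP24}. The closest work to ours is \cite{Bou25}. Besides the subdivision, we borrow from it the extremal curves for $d<n$. Pushing a curve to a skeleton and averaging is an old device, in the spirit of the Federer--Fleming deformation theorem \cite{FF} and of threshold rounding in combinatorial optimization.

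\subsection{Algebraic and geometric intersection.}
The estimates of \cite{BLM,Bou23,BP24,Bou25} ignore signs, so they also bound $i(\gamma,\delta)$. The same is true of Theorem \ref{theo:half}. No estimate of that kind can prove the whole conjecture.

\begin{Prop}\label{prop:geometric}
Let $m\geq6$ be a multiple of $3$. There are simple closed geodesics $\gamma,\delta$ on $S_{m,3}$ with
\[ \frac{i(\gamma,\delta)}{l(\gamma)l(\delta)}=\frac{1}{4l_0^2\cos(\pi/m)}>K(S_{m,3}). \]
\end{Prop}

\subsection{Questions.}
We do not know whether the bound $1/(4l_0^2)$ holds for geometric intersection when $n\geq4$ divides $m$. We do not treat the quotients $S^e_{m,n}$ outside Corollary \ref{cor:quotient}. Our length estimates use the shape of the polygons, so they do not compute KVol on the whole $SL_2(\RR)$-orbit of $S_{m,n}$.

\subsection*{Outline.}
Section \ref{sec:prelim} describes the surfaces and the averaging procedure. Section \ref{sec:lengths} contains the length estimates. Section \ref{sec:half} proves Theorem \ref{theo:half}, Corollary \ref{cor:quotient} and the case $d<n$ of Theorem \ref{theo:main}. Section \ref{sec:quarter} treats the case $d=n$ and proves Proposition \ref{prop:geometric}.

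\section{Preliminaries}\label{sec:prelim}

\subsection{The Bouw-M\"oller surfaces}
From now on we rescale so that $l_0=1$, and we put
\[ s_k=\frac{\sin(k\pi/m)}{\sin(\pi/m)}=s_{m-k}. \]
Thus $s_1=1$, $s_2=2\cos(\pi/m)$ and $s_3=s_2^2-1$, and $s_k$ increases for $k\leq m/2$.

For $1\leq k\leq m-1$ and $a\in\ZZ/n\ZZ$, let $e_{k,a}$ be an oriented side with holonomy $(-1)^ks_k\exp(\sqrt{-1}\,\pi(2a+k)/n)$. We call $k$ its \emph{level}. For $0\leq k\leq m-1$, let $P(k)$ be the convex polygon whose counterclockwise boundary is
\[ \dots,\ e_{k+1,a},\ -e_{k,a+1},\ e_{k+1,a+1},\ -e_{k,a+2},\ \dots \]
with the sides of levels $0$ and $m$ omitted. Gluing the two copies of each side gives $S_{m,n}$, up to a rotation. The \emph{extremal} polygons $P(0)$ and $P(m-1)$ are regular $n$-gons. For $n=2$ they are segments, which we treat topologically as thin bigons. The other polygons are equiangular $2n$-gons, called the \emph{middle} polygons.

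An equiangular $2n$-gon with alternating sides $a,b$ has area
\[ \frac{n\bigl((a^2+b^2)\cos(\pi/n)+2ab\bigr)}{4\sin(\pi/n)}. \]
We have $\sum_k\sin^2\frac{k\pi}m=\frac m2$ and $\sum_k\sin\frac{k\pi}m\sin\frac{(k+1)\pi}m=\frac m2\cos\frac\pi m$. So in our normalization
\begin{equation}\label{eq:area}
\Vol(S_{m,n})=\frac{mn\,(\cos\frac{\pi}{m}+\cos\frac{\pi}{n})}{4\sin\frac{\pi}{n}\,\sin^2\frac{\pi}{m}}.
\end{equation}

Label the initial half of $e_{k,a}$ by $(a,k)$ and its final half by $(a+k,-k)$. A middle polygon $P(k)$ has corners $O_a$, between $(a,k+1)$ and $(a,k)$, and corners $I_a$, between $(a,-k)$ and $(a,-k-1)$. They appear counterclockwise as
\[ \dots,\ O_a,\ I_{a+k+1},\ O_{a+1},\ I_{a+k+2},\ \dots \]
The corners of $P(0)$ lie between $(a,1)$ and $(a,-1)$. Those of $P(m-1)$ lie between $(a,1-m)$ and $(a-m,m-1)$. Turning counterclockwise around a vertex of the surface, we therefore meet the half-sides
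\begin{equation}\label{eq:order}
(a,m-1),\dots,(a,1),(a,-1),\dots,(a,1-m),(a-m,m-1),\dots
\end{equation}
Call this vertex $z_a$. It depends exactly on $a$ modulo $d$. The side $e_{k,a}$ goes from $z_a$ to $z_{a+k}$, so it is closed if and only if $d$ divides $k$.

\subsection{Segments, chords and weights}
Let $X$ be a translation surface glued from equiangular convex polygons, and let $\Sigma\subset X$ be the set of vertices. A \emph{chord} is a side or a diagonal of one of the polygons. Its \emph{span} is the smaller of the numbers of sides in the two boundary arcs joining its endpoints. Saddle connections are taken relative to $\Sigma$.

Every essential closed curve is freely homotopic to a concatenation of saddle connections which is no longer than the curve. Cutting these where they cross sides, we obtain \emph{segments}.

Let $\sigma=[p,q]$ be a segment in an $N$-gon. Choose distinct sides $AB\ni p$ and $CD\ni q$, named so that one of the boundary arcs from $p$ to $q$ is $p,B,\dots,C,q$ and contains $j\leq N/2-1$ sides between $B$ and $C$. If $j=0$, then $B=C$. Put
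\[ x=\frac{|pB|}{|AB|},\qquad y=\frac{|Cq|}{|CD|}. \]
Exchanging $p$ and $q$ if necessary, we always assume $x\geq y$. We say that $\sigma$ has \emph{type} $j$ and \emph{parameters} $x,y$. If $p$ or $q$ is a vertex there are several such descriptions, and any of them may be used.

\begin{Def}
A \emph{weight} is a map $v$ from unoriented chords to $\RR^2$. With the convention $v(BB)=0$, the weight of a segment is
\begin{equation}\label{eq:V}
V(\sigma)=(1-x)\,v(BC)+(x-y)\,v(AC)+y\,v(AD).
\end{equation}
The weight $v$ is \emph{admissible} if $\sum_{\sigma\subset\alpha}|V(\sigma)|\leq l(\alpha)$ for every saddle connection $\alpha$.
\end{Def}

\subsection{General strategy}
All our upper bounds come from the next statement.

\begin{Prop}\label{prop:transfer}
Let $v,v'$ be admissible weights, let $M>0$, and let $J$ be either $\Int$ or $i$. Assume that all closed chains of chords $\gamma=c_1\cdots c_r$ and $\delta=c'_1\cdots c'_{r'}$ satisfy
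\[ J(\gamma,\delta)\leq M\sum_{\mu,\nu}\langle v(c_\mu),v'(c'_\nu)\rangle. \]
Then $J(\gamma,\delta)\leq M\,l(\gamma)l(\delta)$ for all closed curves.
\end{Prop}

\begin{proof}
We may assume that $\gamma$ and $\delta$ are made of saddle connections. Fix $t\in(0,1)$. Where $\gamma$ crosses the interior of a side $e$, one endpoint of $e$ lies on its left and the other on its right. Slide the crossing point along $e$ to the left endpoint if its distance to the right endpoint is at least $t\,l(e)$, and to the right endpoint otherwise. Then straighten each segment inside its polygon. The result is a closed chain of chords $\gamma_t$, freely homotopic to $\gamma$.

Consider a segment $\sigma$ whose arc $B\dots C$ lies on the right of $\gamma$. It becomes $AD$ for $t\leq y$, it becomes $AC$ for $y<t\leq x$, and it becomes $BC$ for $t>x$. If the arc lies on the left, the same holds with $1-t$ in place of $t$, apart from finitely many values. Hence
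\[ \int_0^1\sum_{c\in\gamma_t}v(c)\,dt=\sum_{\sigma\subset\gamma}V(\sigma), \]
and this vector has norm at most $l(\gamma)$. The same holds for $\delta$ and $v'$. Apply the hypothesis to $\gamma_t$ and $\delta_{t'}$, integrate over $(t,t')$, and use the Cauchy--Schwarz inequality.
\end{proof}

\section{Estimates on the lengths}\label{sec:lengths}
In this section $\sigma$ is a segment in an equiangular $N$-gon with $N\geq4$, whose sides have alternately lengths $a\leq b$ (equal if $N$ is odd). We write $\psi=2\pi/N$, $\kappa=\cos\psi\geq0$ and $l=l(\sigma)$.

\begin{Lem}\label{lem:proj}
According to the type $j$ of $\sigma$, we have
\[
\begin{array}{ll}
j=0: & l^2=|pB|^2+|Bq|^2+2\kappa|pB||Bq|,\quad l\geq|pB|+\kappa|Bq|;\\[2pt]
j=1: & l\geq|BC|+\kappa(|pB|+|Cq|);\\[2pt]
j=2: & l\geq(a+b)\cos\frac\psi2+(|pB|+|Cq|)\cos\frac{3\psi}2;\\[2pt]
j\geq3: & l\geq\min(a+2\kappa b,\ b+2\kappa a).
\end{array}
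\]
In particular $l\geq a+\kappa b$ whenever $j\geq2$.
\end{Lem}

\begin{proof}
The case $j=0$ is the law of cosines. In general the arc $p,B,\dots,C,q$ turns by $(j+1)\psi\leq\pi$, so all its pieces have non-negative projection on the direction halfway between its first and last directions. This gives the cases $j=1,2$. For odd $j\geq3$, keep only the three central sides. For even $j\geq4$ we have $\psi\leq\pi/5$, and the four central sides contribute
\[ (a+b)\bigl(\cos\tfrac\psi2+\cos\tfrac{3\psi}2\bigr)\geq\tfrac32(a+b), \]
which is at least the mean of $a+2\kappa b$ and $b+2\kappa a$. The last assertion follows from $\cos\frac\psi2\geq\frac{1+\kappa}2$ and $a\leq b$.
\end{proof}

\begin{Lem}[Regular polygons]\label{lem:regular}
Let $a=b=1$. Give the sides the weight $(1,0)$ and each diagonal a weight $(1,r)$ with $r\geq0$. Assume that $r=1$ if $N=4$ or $5$. If $N\geq6$, assume that $r\leq\sqrt2$ for spans $2$ and $3$, and that $r\leq\sqrt3$ for larger spans. Then $|V(\sigma)|\leq l$.
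\end{Lem}

\begin{proof}
If $j=0$, then $V=(x,ry)$ with $r^2\leq1+2\kappa$. As $y\leq x$, we get $|V|^2\leq x^2+y^2+2\kappa xy=l^2$.

If $j=1$, then $l^2=1+x^2+y^2+2\kappa(x+y)+2xy\cos2\psi$. There are three cases.
\begin{itemize}
\item For $N=4$, the chord $AD$ is a side, so $V=(1,x-y)$ and $|V|=l$.
\item For $N=5$, we have $V=(1,x)$ and $2\cos2\psi=-1-2\kappa$. Hence
\[ l^2-|V|^2=y^2-xy+2\kappa(x+y-xy)\geq-x^2/4+2\kappa x\geq0. \]
\item For $N\geq6$, we have $|V|^2\leq1+2x^2$, whereas $l^2\geq1+x^2+(x+y-xy)\geq1+2x^2$.
\end{itemize}

If $j=2$, then $N\geq6$ and $l\geq\sqrt3+2y\cos\frac{3\psi}2$. For $N\leq7$ we have $|V|\leq\sqrt3$. For $N\geq8$ we have $|V|\leq\sqrt3+(2-\sqrt3)y$ and $2\cos\frac{3\psi}2>0.7$.

If $j\geq3$, then $N\geq8$ and $|V|\leq2\leq1+2\kappa\leq l$.
\end{proof}

\begin{Lem}[Semi-regular polygons]\label{lem:semi}
Let $N\geq6$ be even and $\eta\geq0$. Assume that $|v(e)|\leq l(e)$ for every side $e$, and that $|v(c)|\leq a+\kappa b-\eta$ for every diagonal $c$. Then $l-|V(\sigma)|$ is at least $\eta y$ if $j=0$, at least $\eta x$ if $j=1$, and at least $\eta$ if $j\geq2$.
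\end{Lem}

\begin{proof}
Note that $a+\kappa b\leq b+\kappa a$. If $j=0$, then
\[ |V|\leq(x-y)|AB|+y(|AB|+\kappa|CD|-\eta)=|pB|+\kappa|Bq|-\eta y. \]
If $j=1$, then
\[ |V|\leq(1-x)|BC|+x(|BC|+\kappa|AB|-\eta)=|BC|+\kappa|pB|-\eta x. \]
If $j\geq2$, the three chords in \eqref{eq:V} are diagonals. Lemma \ref{lem:proj} concludes in each case.
\end{proof}

The polygons $P(1)$ and $P(m-2)$ will need a finer estimate.

\begin{Lem}\label{lem:P1}
Let $N\geq8$ be even, $a=1$ and $b\geq\sqrt2$. Give the weight $(1,0)$ to the short sides, $(1,1)$ to the long sides, $(2,1)$ to the diagonals of span $2$, and $(2,\sqrt2)$ to the other diagonals. Then $|V(\sigma)|\leq l$.
\end{Lem}

\begin{proof}
We have $\kappa b\geq1$ and $\cos2\psi\geq0$. We will use the identity $2(\sqrt2-1)+(\sqrt2-1)^2=1$.

If $j=0$, let $\xi$ and $\zeta$ be the parameters on the short and the long side respectively. Whichever is larger, $V=(\xi+\zeta,\zeta)$. So $|V|^2\leq\xi^2+2\kappa b\xi\zeta+b^2\zeta^2=l^2$.

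If $j=1$, the segment $\sigma'=[p,C]$ has type $0$, and $V(\sigma)=V(\sigma')+(0,(\sqrt2-1)y)$. The second coordinate of $V(\sigma')$ is at most $1$, so $|V(\sigma)|^2\leq|pC|^2+y$. On the other hand,
\[ l^2\geq|pC|^2+2\langle\overrightarrow{pC},\overrightarrow{Cq}\rangle\geq|pC|^2+2\kappa by. \]

If $j=2$, then $V=(2,1+(\sqrt2-1)x)$, so $|V|^2\leq5+x$. Here $|BC|^2=1+b^2+2\kappa b\geq5$, and
\[ l^2\geq|BC|^2+2\langle\overrightarrow{BC},\overrightarrow{pB}+\overrightarrow{Cq}\rangle\geq5+2\kappa bx. \]

If $j\geq3$, then $|V|\leq\sqrt6<2\sqrt2\leq l$ by Lemma \ref{lem:proj}.
\end{proof}

\section{The case \texorpdfstring{$1<\gcd(m,n)<n$}{1<gcd(m,n)<n}}\label{sec:half}

\subsection{Four sides between two vertices: lower bound}\label{sec:lower}
Let $f_1,\dots,f_4$ be sides oriented from a vertex $z$ to a vertex $z'\neq z$. Suppose that they appear in this counterclockwise order around both $z$ and $z'$. Then the closed curves $f_1-f_3$ and $f_2-f_4$ cross positively at both points, so their intersection number is $2$.

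On $S_{m,n}$ with $1<d<n$, we follow \cite[Section 4.1]{Bou25} and take the sides of length $1$
\[ f_1=e_{1,0},\qquad f_2=-e_{m-1,1-m},\qquad f_3=e_{1,-m},\qquad f_4=-e_{m-1,1-2m}. \]
Their halves at $z_0$ are $(0,1)$, $(0,1-m)$, $(-m,1)$, $(-m,1-m)$. Their halves at $z_1$ are $(1,-1)$, $(1-m,m-1)$, $(1-m,-1)$, $(1-2m,m-1)$. Since $m\not\equiv0\pmod n$, both lists consist of distinct half-sides, and they are in counterclockwise order by \eqref{eq:order}. Hence $K(S_{m,n})\geq1/2$.

\subsection{Counting crossings: upper bound}

\begin{proof}[Proof of Theorem \ref{theo:half}]
For a chord $c$, let $\deg_z(c)$ be the number of its endpoints at $z\in\Sigma$. Put $\chi(c,c')=1$ if $c$ and $c'$ are diagonals which cross inside a polygon, and $\chi(c,c')=0$ otherwise. Define
\[ F(c,c')=\chi(c,c')+\frac14\sum_{z\in\Sigma}\deg_z(c)\deg_z(c'). \]
The sum over $z$ equals $4$ if all four endpoints are the same point of $X$, and it is at most $2$ otherwise.

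Closed chains of chords $\gamma=c_1\cdots c_r$ and $\delta=c'_1\cdots c'_{r'}$ satisfy $i(\gamma,\delta)\leq\sum_{\mu,\nu}F(c_\mu,c'_\nu)$. Indeed, outside small disks around $\Sigma$, replace repeated chords by disjoint parallel copies. The chain $\gamma$ passes $\frac12\sum_\mu\deg_z(c_\mu)$ times through the disk around $z$, and similarly for $\delta$. The passages can be drawn so that any two meet at most once.

Let $v(c)=(1,r(c))$, with $r$ defined as follows:
\begin{itemize}
\item $r=0$ for the sides of length $1$;
\item $r=1$ for the other sides, and for the diagonals of squares;
\item $r=\sqrt2$ for the diagonals of span $2$ or $3$ in polygons of kind (a) with $N\geq6$;
\item $r=\sqrt3$ for all other diagonals.
\end{itemize}
This weight is admissible by Lemma \ref{lem:regular} for kind (a). For kind (b) we use Lemma \ref{lem:semi} with $\eta=0$, since $a+\kappa b\geq2$. By Proposition \ref{prop:transfer}, it remains to check that
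\[ 2F(c,c')\leq1+r(c)r(c'). \]

If one of the chords is a side of length $1$, it is not closed, so $F\leq1/2$. Otherwise $r(c),r(c')\geq1$, and $F\leq1$ unless the chords cross. If they cross in a polygon of kind (b), then $F\leq2$ and $r(c)r(c')=3$.

Suppose finally that they cross in a polygon of kind (a), where adjacent vertices are distinct points of $X$. In a square this gives $F=1$. For $N\geq6$ we have $F\leq3/2$ and $r(c)r(c')\geq2$, unless all four endpoints are the same point of $X$. In that case no two of them are adjacent, so both spans are at least $4$. Then $F=2$ and $r(c)r(c')=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} for $d<n$]
Since $1<d<n$, the integer $n$ is composite, so $n=4$ or $n\geq6$. The extremal polygons are therefore of kind (a). If $m=3$, the polygon $P(1)$ is a regular $2n$-gon of side $1$. If $m\geq4$, the middle polygons are of kind (b), because $s_2\geq\sqrt2$. The sides of length $1$ have level $1$ or $m-1$, so they are not closed. Theorem \ref{theo:half} gives $K(S_{m,n})\leq1/2$, and Section \ref{sec:lower} gives equality.
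\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quotient}]
Put $h=(m+n)/2$. In $S^e_{m,n}$, the side $e_{m/2,a}$ is glued to $-e_{m/2,a+n/2}$. So the order \eqref{eq:order} becomes
\[ (a,m/2),\dots,(a,1),(a,-1),\dots,(a,-m/2)=(a-h,m/2),\dots \]
and $z_a$ depends exactly on $a$ modulo $d'$. As $d'\geq2$, no side of length $1$ is closed, and Theorem \ref{theo:half} applies. As $n/d'\geq4$, the sides $e_{1,0},e_{1,-h},e_{1,-2h},e_{1,-3h}$ are distinct. They appear in this order around both $z_0$ and $z_1$, so the bound is attained.
\end{proof}

\section{The case where \texorpdfstring{$n$ divides $m$}{n divides m}}\label{sec:quarter}

\subsection{Outline}
Throughout this section $d=n$, so the points $z_a$, $a\in\ZZ/n\ZZ$, are distinct. We first extend $\Int$ to a bilinear form $\Omega$ on $H_1(S_{m,n},\Sigma;\RR)$ and bound it on pairs of chords. We then choose weights separately for $n\geq4$, $n=3$ and $n=2$.

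\subsection{Estimates on the intersections}
Let $p_1,\dots,p_N$ be a cyclically ordered set. For functions $f,g$ on it with sum zero, put
\[ \lambda(f,g)=\frac12\sum_{\mu,\nu}\sgn(\nu-\mu)f(p_\mu)g(p_\nu). \]
This does not depend on the starting point. Suppose that $f$ and $g$ are the boundaries of two oriented arcs, each with distinct endpoints. Then $\lambda(f,g)$ equals $\pm1$ if the four endpoints are distinct and interlaced, $\pm\frac12$ if the arcs have exactly one common endpoint, and $0$ otherwise. Moreover,
\begin{equation}\label{eq:consecutive}
\lambda(p_{\mu+1}-p_\mu,\,g)=-\tfrac12\bigl(g(p_\mu)+g(p_{\mu+1})\bigr).
\end{equation}

For chains of sides $u,w$, write $\lambda_\Sigma(u,w)=\lambda(\partial u,\partial w)$, using the cyclic order $z_0,\dots,z_{n-1}$. For chords of a polygon $P$, define $\lambda_P$ in the same way, using the corners of $P$ in counterclockwise order. Let $[a=b]$ be $1$ if $a\equiv b\pmod n$ and $0$ otherwise. We define antisymmetric bilinear forms by
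\[ \Omega_0(e_{k,a},e_{l,b})=\tfrac12\sgn(k-l)\bigl([a=b]-[a+k=b+l]\bigr),\qquad \Omega=\Omega_0+\tfrac12\lambda_\Sigma. \]
Finally, let $u^+(a)$ be the sum of the coefficients in $u$ of the sides starting at $z_a$, and let $u^-(a)$ be the same sum for the sides ending at $z_a$.

\begin{Lem}\label{lem:Omega}
The forms $\Omega_0$ and $\Omega$ descend to $H_1(S_{m,n},\Sigma;\RR)$, and $\Omega=\Int$ on absolute classes.
\end{Lem}

\begin{proof}
For each $k$, the chain $\sum_ae_{k,a}$ has zero boundary and lies in the kernel of $\Omega_0$. The boundaries of the polygons are combinations of these chains, which proves the first claim.

Let $u,w$ be cycles, so that $\lambda_\Sigma(u,w)=0$. Push $w$ slightly to the left of each side, so that all intersections lie in small disks around $\Sigma$. In each disk the intersection number is $\lambda(f,g)$, where $f$ and $g$ are the flows of $u$ and $w$ out of the disk. A side used by both cycles gives opposite contributions at its two ends. For the other pairs of half-sides, the order \eqref{eq:order} gives
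\[ \Int(u,w)=\Omega_0(u,w)+\frac12\sum_a\bigl(u^-(a)w^+(a)-u^+(a)w^-(a)\bigr). \]
The last sum vanishes because $u^+=u^-$ and $w^+=w^-$.
\end{proof}

\begin{Lem}\label{lem:extremal}
If $c$ is a chord of $P(0)$, then
\begin{equation}\label{eq:extremal}
4\,\Omega(c,e_{l,b})=\partial c(z_b)+\partial c(z_{b+l}).
\end{equation}
We also have $\Omega(e_{m-1,a+1},\cdot)=\Omega(e_{1,a},\cdot)$. Consequently, a chord $c$ of an extremal polygon satisfies $4|\Omega(c,c')|\leq1$ for every non-closed side $c'$, and $4|\Omega(c,c')|\leq2$ for every chord $c'$.
\end{Lem}

\begin{proof}
The two brackets in the definition of $\Omega_0$ are equal when $k=l$. So we may take $\sgn(k-l)=-1$ for $k=1$, and $\sgn(k-l)=+1$ for $k=m-1$, whatever $l$ is. By \eqref{eq:consecutive},
\begin{align*}
4\Omega(e_{1,a},e_{l,b})={}&-2[a=b]+2[a+1=b+l]\\
&+[a=b]+[a+1=b]-[a=b+l]-[a+1=b+l].
\end{align*}
This is \eqref{eq:extremal} for $c=e_{1,a}$, and the general case follows by linearity. The side $e_{m-1,a+1}$ goes from $z_{a+1}$ to $z_a$, and similarly
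\begin{align*}
4\Omega(e_{m-1,a+1},e_{l,b})={}&2[a+1=b]-2[a=b+l]\\
&-[a=b]-[a+1=b]+[a=b+l]+[a+1=b+l].
\end{align*}
The two expressions agree. Hence every chord of $P(m-1)$ pairs, up to sign, like a chord of $P(0)$, and we may assume that $c$ lies in $P(0)$.

The function $\partial c$ takes each of the values $1$ and $-1$ once and vanishes elsewhere. So \eqref{eq:extremal} gives the bound for non-closed sides. If $c'$ lies in a middle polygon, then
\[ 4\Omega(c,c')=\sum_b\partial c(z_b)\bigl(c'^+(b)+c'^-(b)\bigr). \]
Here $-c'^+$ and $c'^-$ are the parts of the boundary of $c'$ carried by the corners $O_b$ and $I_b$ respectively. The sum is therefore at most $2$ in absolute value. If $c'$ lies in an extremal polygon, we may assume that it lies in $P(0)$. Then $\Omega_0(c,c')=0$ and $|\Omega(c,c')|\leq\frac12$.
\end{proof}

\begin{Lem}\label{lem:middle}
Let $c,c'$ be chords of middle polygons. If they lie in the same polygon $P$, then $\Omega=\lambda_P+\frac12\lambda_\Sigma$ on this pair. In general,
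\[
4|\Omega(c,c')|\leq\begin{cases}
3&\text{if one of them is a side,}\\
4&\text{if they lie in different polygons,}\\
5&\text{if one of them has span $2$,}\\
6&\text{in all cases.}
\end{cases}
\]
\end{Lem}

\begin{proof}
Suppose first that $c\subset P(k)$ and $c'\subset P(l)$ with $k>l$. As in the previous proof, we may take all the signs in the definition of $\Omega_0$ to be $+1$. Thus
\[ \Omega_0(c,c')=\frac12\sum_b\bigl(c^+(b)c'^+(b)-c^-(b)c'^-(b)\bigr). \]
So each label $O_b$ or $I_b$ carried by an endpoint of both chords contributes $\pm\frac12$.
\begin{itemize}
\item If there is no such label, then $|\Omega|\leq\frac12$.
\item If there is one, the chords share a point of $\Sigma$. Hence $|\lambda_\Sigma|\leq\frac12$ and $|\Omega|\leq\frac34$.
\item If there are two, then $\partial c=\pm\partial c'$, so $\lambda_\Sigma=0$ and $|\Omega|\leq1$. If moreover one chord is a side, the labels are one $O$ and one $I$, and their contributions cancel.
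\end{itemize}

Suppose now that both chords lie in $P$. On sides of $P$, oriented counterclockwise, the form $\Omega_0$ equals $\frac12$ for a side and its successor, and it vanishes for non-adjacent sides. Thus $\Omega_0=\lambda_P$, and $|\Omega|\leq\frac32$. A chord of span $2$ joins consecutive points $z_a,z_{a+1}$, in which case $|\lambda_\Sigma|\leq\frac12$ by \eqref{eq:consecutive}. If $c$ is a side, then either $\lambda_P=0$, or the chords share a corner and $|\lambda_P|,|\lambda_\Sigma|\leq\frac12$.
\end{proof}

\subsection{Conclusion: choosing the weights}
For $n\geq3$, consider the closed curves
\[ \gamma=e_{1,0}+e_{m-1,1},\qquad\delta=e_{1,1}+e_{m-1,2}. \]
They have length $2$ and meet only at $z_1$. Lemmas \ref{lem:Omega} and \ref{lem:extremal} give $\Int(\gamma,\delta)=4\Omega(e_{1,0},e_{1,1})=1$, so $K(S_{m,n})\geq1/4$. By Proposition \ref{prop:transfer} and Lemma \ref{lem:Omega}, equality will follow once we find an admissible weight such that
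\begin{equation}\label{eq:goal}
4|\Omega(c,c')|\leq\langle v(c),v(c')\rangle\qquad\text{for all chords }c,c'.
\end{equation}

\subsubsection*{I -- The case $n\geq4$}
Call a side of level $2\leq k\leq m-2$ \emph{light} if $m=n$ or $k\in\{2,m-2\}$. Light sides are not closed.

We claim that $4|\Omega|\leq2$ for two light sides $e_{k,a}$ and $e_{l,b}$. This is clear if $\Omega_0=0$. Otherwise, say with $k<l$, exactly one of the two brackets is non-zero, so $k\not\equiv l\pmod n$. The residues of $k$ and $l$ in $\{1,\dots,n-1\}$ are in the same order as $k$ and $l$: if $m\neq n$, they are $2$ and $n-2$. If $a\equiv b$, this gives $\Omega_0=-\frac12$ and $\lambda_\Sigma=\frac12$. If $a+k\equiv b+l$, it gives $\Omega_0=\frac12$ and $\lambda_\Sigma=-\frac12$. In both cases $4|\Omega|=1$, which proves the claim.

We distinguish four classes of chords:
\begin{enumerate}
\item the sides of length $1$;
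\item the light sides, and the diagonals of the extremal polygons;
\item the other sides, and the diagonals of span $2$ of the middle polygons;
\item the other diagonals.
\end{enumerate}
Lemmas \ref{lem:extremal} and \ref{lem:middle} and the claim give the following upper bounds for $4|\Omega|$. The last column defines the weight.
\begin{center}
\begin{tabular}{|c||c|c|c|c||c|}
\hline
Class&(1)&(2)&(3)&(4)&Weight\\
\hline
(1)&1&1&2&2&$(1,0)$\\
(2)&1&2&3&3&$(1,1)$\\
(3)&2&3&5&5&$(2,1)$\\
(4)&2&3&5&6&$(2,\sqrt2)$\\
\hline
\end{tabular}
\end{center}
Each entry is at most the scalar product of the corresponding weights, which is \eqref{eq:goal}.

It remains to check admissibility. Lemma \ref{lem:regular} applies to the extremal polygons, and Lemma \ref{lem:P1} applies to $P(1)$ and $P(m-2)$. For $P(k)$ with $2\leq k\leq m-3$, we have $m\geq5$ and we use Lemma \ref{lem:semi} with $\eta=0$. Its hypotheses hold for the following reasons.
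\begin{itemize}
\item Light sides have length at least $\sqrt2$.
\item Sides of class (3) exist only if $m\geq2n\geq8$, and then they have length at least $s_3\geq1+\sqrt2>\sqrt5$.
\item For the diagonals, $a+\kappa b\geq2\cos\frac\pi5\,(1+\cos\frac\pi4)>2.7>\sqrt6$.
\end{itemize}
This proves Theorem \ref{theo:main} for $d=n\geq4$.

\subsubsection*{II -- The case $n=3$}
Here $m\geq6$. Write $s=s_2$, so that $\sqrt3\leq s<2$ and $2\leq s_3<3$. We use scalar weights, viewing $\RR$ as the first axis of $\RR^2$:
\begin{itemize}
\item $v=1$ for the sides of length $1$, and $v=\sqrt3$ for the other non-closed sides;
\item $v=2$ for the closed sides, and for the diagonals of $P(1)$ and $P(m-2)$;
\item $v=\sqrt5$ for the other diagonals.
\end{itemize}

As $\Sigma$ has three points, $|\lambda_\Sigma|\leq\frac12$ on chords. So Lemmas \ref{lem:extremal} and \ref{lem:middle} give \eqref{eq:goal}, except possibly for two crossing diagonals of $P(1)$ or of $P(m-2)$. In these two hexagons, consecutive corners represent $z_a,z_{a-1},z_{a-2},z_a,\dots$ If one of the diagonals has span $3$, it is closed, so $\lambda_\Sigma=0$ and $4|\Omega|=4$. If both have span $2$, we may assume that they go from the first corner to the third and from the second to the fourth. Then $\lambda_P=1$ and $\lambda_\Sigma=-\frac12$, so $4\Omega=3$. Thus \eqref{eq:goal} holds.

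For $n=3$, some segments weigh more than their length, and we compensate with a neighbouring segment.

\begin{Lem}
This weight is admissible.
\end{Lem}

\begin{proof}
Put $\varepsilon(\sigma)=V(\sigma)-l(\sigma)$. We charge each positive value $\varepsilon(\sigma)$ to a segment $\sigma'$ adjacent to $\sigma$ on the same saddle connection. We then show that the total charge on $\sigma'$ is at most $-\varepsilon(\sigma')$. The type and parameters of $\sigma'$ are denoted $j',x',y'$. Lengths and weights are symmetric under $P(k)\leftrightarrow P(m-1-k)$, so we only describe one end of the chain of polygons.

\smallskip
\emph{Step 1: segments with $\varepsilon\leq0$.} In $P(k)$ with $2\leq k\leq m-3$, we have $a\geq\sqrt3$, $b\geq2$ and $\kappa=\frac12$. So Lemma \ref{lem:semi} applies with $\eta=1+\sqrt3-\sqrt5>0.49$.

In $P(1)$, Lemma \ref{lem:proj} gives the following.
\begin{itemize}
\item If $j=0$ and $AB$ is long, then $V=\sqrt3(x-y)+2y\leq sx+y/2\leq l$.
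\item If $j=1$ and $BC$ is long, then $V=\sqrt3+(2-\sqrt3)x\leq s+x/2$, so $\varepsilon\leq-y/2$.
\item If $j=2$, then $V=2$ and $l\geq(1+s)\sqrt3/2$, so $\varepsilon<-0.3$.
\end{itemize}

\smallskip
\emph{Step 2: the triangle $P(0)$.} Here $j=0$, $V=x$ and $l^2=x^2-xy+y^2$. So $l$ is at least each of $x-y/2$, $(x+y)/2$ and $\sqrt3\,x/2$. Hence
\[ \varepsilon(\sigma)\leq\tfrac12\min(y,x-y)\leq\tfrac12\min(y,1-y),\qquad\varepsilon(\sigma)<\tfrac17. \]
Suppose that $\varepsilon(\sigma)>0$. Then $0<y<x$. So $q$ is interior to its side, and $\sigma$ meets that side at an angle strictly between $\pi/3$ and $2\pi/3$. We charge the segment $\sigma'\subset P(1)$ on the other side of $q$. Because of this angle, $\sigma'$ cannot cut off a corner of the hexagon, so $j'\neq0$.

If $j'=2$, then $q$ is the only endpoint of $\sigma'$ interior to a short side. So $\sigma'$ is charged once, and $-\varepsilon(\sigma')>0.3>\varepsilon(\sigma)$.

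If $j'=1$, then $\sigma'$ joins two short sides separated by a long one. The angle condition says that $\sigma'$ moves away from this long side as it leaves $q$. So $q$ is the endpoint of $\sigma'$ with strictly smaller parameter. In particular $\sigma'$ is charged once, and $y'\in\{y,1-y\}$. Thus $-\varepsilon(\sigma')\geq y'/2\geq\varepsilon(\sigma)$.

\smallskip
\emph{Step 3: the remaining segments of $P(1)$.} Suppose that $\varepsilon(\sigma)>0$. There are two possibilities. In each, let $\varphi$ be the angle between $\sigma$ and the short side mentioned.
\begin{itemize}
\item[(a)] $j=0$ and $AB$ is short. Then $V=x+y$, $l^2=x^2+sxy+s^2y^2$ and $l\geq x+sy/2$. So $\varepsilon\leq(1-s/2)y\leq y/7$. The inequality $V>l$ forces $(s^2-1)y<(2-s)x$, hence $y<x/7$. Also $\tan\varphi\leq\sqrt3\,y/x<\sqrt3/7$. We put $\rho=q$ and $\tau=y$.
\item[(b)] $j=1$ and $BC$ is short. Then $V=1+x$ and
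\[ l^2=1+s(x+y)+s^2(x^2-xy+y^2),\qquad l\geq1+s(x+y)/2. \]
So $\varepsilon\leq(1-s/2)x-sy/2$, which gives $\varepsilon\leq x/7$ and $y<x/6$. Then $(1+x)^2>l^2\geq1+\sqrt3\,x+\frac52x^2$, hence $x<1/5$. Also $\tan\varphi\leq\sqrt3\,x<\sqrt3/5$. We put $\rho=p$ and $\tau=x$.
\end{itemize}
In both cases $\rho$ lies on a side of level $2$, at distance $\tau s$ from its endpoint $B$, and
\[ 0<\tau<1/5,\qquad\varepsilon(\sigma)\leq\tau/7,\qquad0<\varphi<\pi/6. \]
We charge the segment $\sigma'\subset P(2)$ on the other side of $\rho$. It leaves $\rho$ at the angle $\pi/3-\varphi$ with the direction $\overrightarrow{B\rho}$.

We claim that $-\varepsilon(\sigma')\geq\eta\tau$. If $j'\geq1$, this follows from Step 1, since the parameter of $\rho$ is $\tau$ or $1-\tau$, so that $x'\geq\tau$. If $j'=0$, then $\sigma'$ cuts off the corner at the end of the side opposite to $B$. The triangle cut off has angle $\pi/3-\varphi$ at $\rho$, and the smaller angle $\varphi$ at the other end of $\sigma'$. Both of its legs therefore have length at least $(1-\tau)s$. The sides of $P(2)$ have length less than $3$, so $y'\geq\frac45\cdot\frac{\sqrt3}3>\tau$, and Step 1 applies again.

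Thus each charge on $\sigma'$ is at most $-\varepsilon(\sigma')/(7\eta)$. There are at most two of them, and $7\eta>2$. This concludes the proof.
\end{proof}

This proves Theorem \ref{theo:main} for $d=n=3$.

\subsubsection*{III -- The case $n=2$}
Now $m\geq4$ is even, and the surface is glued from the rectangles $P(1),\dots,P(m-2)$. Write $s=s_2$. We have $\lambda_\Sigma=0$, and $e_{k,1}=-e_{k,0}$ in relative homology. Moreover, $\Omega(e_{k,0},e_{l,0})$ equals $\frac12\sgn(k-l)$ if $k-l$ is odd, and it vanishes otherwise.

Give the weight $(1,0)$ to the sides of odd level, $(0,s)$ to the sides of even level, and $(1,s)$ to the diagonals. Each side is at least as long as the norm of its weight. Formula \eqref{eq:V} reads $V=x\,v(AB)+y\,v(CD)$ for $j=0$, and $V=v(BC)+(x-y)\,v(AB)$ for $j=1$. So the coordinates of $V(\sigma)$ are bounded by the lengths of the projections of $\sigma$ on the two directions of the sides, and $v$ is admissible.

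Let $v'$ be obtained from $v$ by exchanging the two coordinates. It is also admissible. Since a diagonal is homologous to a sum of two adjacent sides,
\[ |\Omega(c,c')|\leq\frac1{2s}\langle v(c),v'(c')\rangle \]
for all chords. Proposition \ref{prop:transfer} gives $K(S_{m,2})\leq1/(2s)$. The closed curves $e_{2,0}$ and $e_{1,0}+e_{m-1,1}$ have lengths $s$ and $2$, and their intersection number is $\frac12+\frac12=1$. As $2s=4\cos(\pi/m)$, the proof of Theorem \ref{theo:main} is complete. \qed

\subsection{Proof of Proposition \ref{prop:geometric}}
On $S_{m,3}$, consider the simple closed curves
\[ \gamma=e_{1,0}+e_{m-1,1},\qquad\delta=e_{m-2,0}+e_{2,1}, \]
of lengths $2$ and $4\cos(\pi/m)$. They meet only at $z_0$ and $z_1$. At $z_0$, their half-sides have second labels $1,1-m$ for $\gamma$ and $m-2,-2$ for $\delta$. At $z_1$, the labels are $-1,m-1$ for $\gamma$ and $2-m,2$ for $\delta$. By \eqref{eq:order}, the curves cross at both points.

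At each of these points, the angles on both sides of either curve contain $m-2\geq4$ corners of hexagons. So $\gamma$ and $\delta$ are geodesics. The universal cover is a CAT(0) space, and lifts of $\gamma$ and $\delta$ share no segment, so two such lifts meet at most once. Hence $\gamma$ and $\delta$ bound no bigon, and $i(\gamma,\delta)=2$ by the bigon criterion \cite[Proposition 1.7]{FM}. Their ratio is $1/(4\cos(\pi/m))$, whereas $K(S_{m,3})=1/4$. \qed

\end{document}
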